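\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that three monochromatic subgraphs of diameter\\ at most five cover every 4-coloured complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mili\'cevi\'c proved that the vertices of every 4-edge-coloured complete graph can be covered by three monochromatic subgraphs of diameter at most 160. DeBiasio, Kamel, McCourt and Sheats simplified the proof and lowered the bound to 6. We give a self-contained proof of about a page, which also lowers the bound to 5.
\end{abstract}

\section{Introduction}

Given an edge-colouring of $K_n$, a vertex set $A$ and a colour $c$, let $K_n[A,c]$ be the graph on $A$ formed by the edges of colour $c$ with both ends in $A$.

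\begin{theorem}\label{main}
For every colouring of the edges of $K_n$ with four colours, there are sets $A_1,A_2,A_3$ covering all the vertices, and colours $c_1,c_2,c_3$, such that each $K_n[A_j,c_j]$ is connected and has diameter at most $5$.
\end{theorem}

As usual, neither the sets nor the colours need be distinct.

\paragraph{Previous results.}
Without the diameter bound, this is a case of Ryser's conjecture proved by Gy\'arf\'as~\cite{Gy} and Tuza~\cite{Tu}. Mili\'cevi\'c~\cite{Mi} conjectured that every $k$-coloured complete graph can be covered by $k-1$ monochromatic subgraphs of diameter bounded in terms of $k$. He proved the case $k=4$ with the bound 160, which became 80 in the published version. His proof uses the theorem of Gy\'arf\'as, structure lemmas for 2-coloured complete multipartite graphs, a bound on induced paths in a product of three complete graphs, and a long analysis of ``layer mappings''.

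DeBiasio, Kamel, McCourt and Sheats~\cite{DKMS} gave a much simpler proof with the bound 6, by a case analysis of the colour neighbourhoods of a fixed vertex. To our knowledge, theirs is both the simplest previous proof and the best previous bound. Pokrovskiy~\cite{Po} showed that for every $k$ the conjecture of Mili\'cevi\'c is equivalent to the corresponding case of Ryser's conjecture. For $k=4$ his reduction gives a bound far above 160.

\paragraph{What is new.}
The proof below and the bound 5 are new. Theorem~\ref{main} implies the main theorem of~\cite{Mi} and its improvement in~\cite{DKMS}. The proof uses no earlier result: it needs neither the theorem of Gy\'arf\'as, nor K\H{o}nig's theorem, nor any lemma on 2-coloured bipartite graphs. We choose three vertices greedily, take their neighbourhood in one colour as the first set, and split the remaining vertices into two sets by the sign of a permutation.

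The idea of looking at vertices that are pairwise separated in two colours is not new. Tuza's proof for components, as presented in~\cite[Section~3]{DKMS}, obtains four such vertices from K\H{o}nig's theorem; see also~\cite[Lemma~2.2]{Wh}. The ``distant sets'' of~\cite{Mi} are a metric form of the same idea. The simplification comes from two observations: three vertices at pairwise distance at least 3 in two colours are enough, and they can be found directly.

\section{Proof of Theorem~\ref{main}}

Let $V$ be the vertex set and let the colours be $1,2,3,4$. Write $d_i(u,v)$ for the length of a shortest path of colour $i$ from $u$ to $v$, with $d_i(u,v)=\infty$ if there is none. For a vertex or a path $P$, let $B_i(P,r)$ be the set of vertices at $d_i$-distance at most $r$ from some vertex of $P$.

Call a set \emph{small} if it is contained in a set $A$ such that $K_n[A,c]$ is connected and has diameter at most 5 for some colour $c$. Note that
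\begin{equation}\label{ball}
\text{if $P$ is a path of colour $i$ with $\ell\ge0$ edges and $\ell+2r\le5$, then $B_i(P,r)$ is small.}
\end{equation}
Indeed, each vertex of $B_i(P,r)$ reaches $P$ along at most $r$ edges of colour $i$ without leaving $B_i(P,r)$.

Suppose for a contradiction that no three small sets cover $V$.

\medskip
\noindent\textbf{Step 1: three vertices that are far apart in two colours.}
Since $V$ is not small, there are vertices $x,x'$ with $d_1(x,x')\ge5$. The edge $xx'$ does not have colour 1, so say it has colour 2. By~\eqref{ball}, the set $B=B_2(xx',2)$ is small, as is every set $B_i(v,2)$ with $v\in V$. Hence we can choose, in turn, vertices
\[
y\notin B\cup B_1(x,2)\cup B_1(x',2)
\qquad\text{and}\qquad
z\notin B\cup B_1(y,2)\cup B_2(y,2).
\]
The sets $B_1(x,2)$ and $B_1(x',2)$ are disjoint. Exchanging $x$ and $x'$ if necessary, we may therefore assume that $z\notin B_1(x,2)$. Put $T=\{x,y,z\}$. Then
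\begin{equation}\label{far}
d_1(s,t)\ge3\quad\text{and}\quad d_2(s,t)\ge3\qquad\text{for all distinct }s,t\in T.
\end{equation}

\medskip
\noindent\textbf{Step 2: the first set.}
By~\eqref{far}, the three edges inside $T$ have colours in $\{3,4\}$. Two of them have the same colour, say 4, and form a path $Q$ with vertex set $T$. By~\eqref{ball}, the set $B_4(Q,1)$ is small. So no two small sets cover
\[
U=V\setminus B_4(Q,1).
\]
It follows that, for each colour $i$,
\begin{equation}\label{four}
\begin{gathered}
\text{if every vertex of $U$ sends an edge of colour $i$ to $T$,}\\
\text{then $d_i(s,t)\ge4$ for all distinct $s,t\in T$.}
\end{gathered}
\end{equation}
Otherwise some path $P$ of colour $i$ with at most three edges joins two vertices of $T$. If $w$ is the third vertex of $T$, then the two small sets $B_i(P,1)$ and $B_i(w,1)$ cover $U$, which is impossible.

Each $u\in U$ sends three edges to $T$. None has colour 4, and by~\eqref{far} at most one has colour 1 and at most one has colour 2. So at least one has colour 3. Thus~\eqref{four} applies with $i=3$, and shows that at most one has colour 3. Therefore \emph{every $u\in U$ sends exactly one edge of each of the colours $1,2,3$ to $T$}. In particular, \eqref{four} applies to each $i\in\{1,2,3\}$.

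\medskip
\noindent\textbf{Step 3: the other two sets.}
Write $T=\{t_1,t_2,t_3\}$. For $u\in U$, let $\sigma_u$ be the permutation of $\{1,2,3\}$ such that the edge $ut_{\sigma_u(i)}$ has colour $i$. Partition $U$ into $U_{\mathrm{even}}$ and $U_{\mathrm{odd}}$ according to the parity of $\sigma_u$. Let $W$ be either part. We show that $W$ is small.

Suppose that $u,v\in W$ and $\sigma_u\ne\sigma_v$. Two distinct permutations of $\{1,2,3\}$ that agree at a point differ by a transposition, and so have opposite parities. Hence $\sigma_u(i)\ne\sigma_v(i)$ for every $i\in\{1,2,3\}$. If $uv$ had colour $i\in\{1,2,3\}$, then
\[
t_{\sigma_u(i)},\ u,\ v,\ t_{\sigma_v(i)}
\]
would be a path of colour $i$ with three edges between distinct vertices of $T$, contrary to~\eqref{four}. So $uv$ has colour 4.

If at least two permutations occur on $W$, it follows that $K_n[W,4]$ contains a spanning complete multipartite graph with at least two nonempty parts, and so has diameter at most 2. If at most one permutation occurs on $W$, then $W\subseteq B_1(t,1)$ for some $t\in T$. Either way, $W$ is small.

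Thus the three small sets $B_4(Q,1)$, $U_{\mathrm{even}}$ and $U_{\mathrm{odd}}$ cover $V$. This contradiction proves the theorem.\qed

\section{Remarks}

The number three cannot be lowered. The standard example colours each pair of points of the affine plane $\mathbb F_3^2$ by the direction of the line through them. There are four colours and nine vertices, and every monochromatic component has three vertices. We do not know whether the diameter bound 5 can be lowered.

The proof does not use finiteness, so it also applies to infinite complete graphs. With a few more lines it gives a cover by trees.

\begin{proposition}
Every 4-edge-coloured complete graph can be covered by three monochromatic trees of radius at most $3$.
\end{proposition}

\begin{proof}
Each set $B_i(v,3)$ with $v\in V$ is spanned by a tree of colour $i$ and radius at most 3. Redefine a set to be small if it lies in such a set, and suppose that no three small sets cover $V$. Statement~\eqref{ball} still holds, with $v$ a middle vertex of $P$. Monochromatic subgraphs of diameter at most 2 are also still small. The only other use of the definition in Section~2 was to find two vertices at distance at least 5 in some colour. So we may assume that $d_i(u,v)\le4$ for all $i$, $u$ and $v$.

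Since $V$ is not small, there are $x,y$ with $d_4(x,y)\ge3$. Every other vertex then sends an edge of colour 1, 2 or 3 to $\{x,y\}$. For $i=1,2,3$, choose $m_i$ with $d_i(m_i,x)\le2$ and $d_i(m_i,y)\le2$. The three sets $B_i(m_i,3)$ cover $V$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKMS}
L.~DeBiasio, Y.~Kamel, G.~McCourt and H.~Sheats,
Generalizations and strengthenings of Ryser's conjecture,
\emph{Electron. J. Combin.} 28(4) (2021), P4.37. arXiv:2009.07239.

\bibitem{Gy}
A.~Gy\'arf\'as,
Partition coverings and blocking sets in hypergraphs (in Hungarian),
\emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).

\bibitem{Mi}
L.~Mili\'cevi\'c,
Covering complete graphs by monochromatically bounded sets,
\emph{Appl. Anal. Discrete Math.} 13 (2019), 85--110. arXiv:1705.09370.

\bibitem{Po}
A.~Pokrovskiy,
Bounded diameter monochromatic component covers,
arXiv:2507.05842 (2025).

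\bibitem{Tu}
Zs.~Tuza,
Ryser's conjecture on transversals of $r$-partite hypergraphs,
\emph{Ars Combin.} 16 (1983), 201--209.

\bibitem{Wh}
P.~White,
Tuza's Ryser-conjecture claim for four-partite hypergraphs with matching number two,
arXiv:2609.14281 (2026).

\end{thebibliography}
\end{document}
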